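\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ba}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Id}{\mathrm{Id}}
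\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The pentagram map on closed polygons]{The pentagram map on closed polygons\\ is Hamiltonian only for even-gons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The pentagram map is integrable on the moduli space of closed $n$-gons in the projective plane, and the description of this space by 2-frieze patterns provides a cluster symplectic form. We show that, for $n\geq7$, the map preserves neither this form nor any other rational symplectic form. If $n$ is odd, the map is not Liouville integrable for any rational Poisson bracket, and no birational change of coordinates makes it a cluster transformation. If $n$ is even, it is Liouville integrable for an explicit bracket related to the Heisenberg chain. The cluster volume form is invariant up to sign.
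\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cC_n$ be the space of projective equivalence classes of closed $n$-gons in the complex projective plane; its dimension is $2n-8$. This space carries an integrable dynamical system, the pentagram map. If $3\nmid n$, it also carries the cluster structure of 2-frieze patterns, and hence a symplectic form. Morier-Genoud, Ovsienko and Tabachnikov \cite{MOT}, who constructed the cluster structure, asked how it is related to the integrability.

The goal of this paper is to answer this question. One would expect the pentagram map to be symplectic, if not for the frieze form then for some other one. This turns out to be false.

\subsection{The pentagram map}

The pentagram map $T$ of Schwartz \cite{Sch1} takes a polygon with vertices $v_i$ to the polygon with vertices
$$
w_i=(v_{i-1}v_{i+1})\cap(v_iv_{i+2}).
$$
It is a birational transformation of $\cC_n$, and also of the larger space of twisted $n$-gons, which close up only modulo a projective transformation.

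The twisted case is well understood. The map has an invariant Poisson bracket, and the monodromy invariants of \cite{Sch3} form a complete set of commuting integrals \cite{OST1,OST2}. Moreover, $T$ is described by cluster mutations \cite{Gli1}, and it is a basic example of a cluster integrable system \cite{GSTV,FM}.

Closed polygons do not form a Poisson subvariety. Two proofs of integrability on $\cC_n$ are known, and both go around this difficulty. Soloviev \cite{Sol} fibers $\cC_n$ by Jacobians on which the motion is linear. Ovsienko, Schwartz and Tabachnikov \cite{OST2} construct commuting flows on the level sets of the integrals, and they stress that their proof produces no symplectic or Poisson structure on $\cC_n$.

The invariant tori have dimension $n-4$ for odd $n$, and $n-5$ for even $n$. These are the dimensions that one would obtain from a symplectic form in the first case, and from a Poisson bracket of corank $2$ in the second.

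\subsection{The cluster form}

If $3\nmid n$, a polygon lifts to an $n$-periodic solution of a difference equation
\begin{equation}\label{recur}
V_i=a_iV_{i-1}-b_iV_{i-2}+V_{i-3}.
\end{equation}
The coefficients $a_i,b_i$ fill the first row of a closed 2-frieze. By \cite{MOT}, this identifies $\cC_n$ with the variety of closed 2-friezes of width $n-4$. The entries along any double zig-zag form a cluster, and the 2-form
\begin{equation}\label{cluform}
\omega_{\rm cl}=\sum_{i\to j}\frac{dt_i}{t_i}\wedge\frac{dt_j}{t_j}
\end{equation}
associated with a cluster $(t_i)$ and its quiver is symplectic.

There was a good reason to hope that $T$ preserves this form. For polygons in the projective line, the analogous form on the space of Coxeter friezes is the invariant symplectic form of the cross-ratio dynamics \cite{AFIT}.

\subsection{The answer}

We find all closed rational 2-forms on $\cC_n$, $n\geq7$, that are invariant under an iterate of $T$. They are the trivial ones, built from the integrals and their differentials. For odd $n$ this excludes every rational Hamiltonian description of the integrable system, and every cluster description of the map. For even $n$ we construct the expected bracket of corank $2$. The part of the frieze structure that $T$ does preserve, up to sign, is the volume form $\omega_{\rm cl}^{n-4}$.

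The obstruction is the cubic condition of Donagi and Markman \cite{DM}: if a family of abelian varieties is Lagrangian, then the derivatives of its periods satisfy a symmetry relation. We compute these derivatives by residues, in the manner of Carlson and Griffiths \cite{CG}. They turn out to be governed by multiplication of polynomials in one variable modulo two explicit polynomials. The symmetry is then ruled out by an elementary version of the symmetrizer lemma of Donagi and Green \cite{DG}. The only result on the dynamics of $T$ that we use is Soloviev's theorem, Proposition \ref{Sol} below.

\section{Definitions and main results}

We work over $\C$. Throughout the paper,
$$
n=2q+\e\geq7,\qquad \e\in\{0,1\}.
$$
(For $n=5,6$ the pentagram map is periodic.) We denote by $S_d$ the space of polynomials in $z$ of degree at most $d$, and we also regard its elements as binary forms of degree $d$. We put $S_d=0$ for $d<0$.

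\subsection{The spectral curve}

Lift the vertices of a generic closed polygon to an $n$-periodic sequence of vectors $V_i\in\C^3$. The operator
$$
\Pi_i(V)=\frac{|V_{i-1},V,V_{i+1}|}{|V_{i-1},V_i,V_{i+1}|}\,V_i
$$
is the projector onto the vertex $v_i$ along the diagonal $(v_{i-1}v_{i+1})$. Set
\begin{equation}\label{Mz}
M(z)=\bigl(\Id+(z-1)\Pi_1\bigr)\cdots\bigl(\Id+(z-1)\Pi_n\bigr).
\end{equation}
This is the usual monodromy matrix with spectral parameter. Indeed, consider the matrices $G_i=(V_{i-1},V_i,V_{i+1})$, the companion matrices $N_i=G_i^{-1}G_{i+1}$, and $D=\mathrm{diag}(1,z,1)$. The $i$-th factor in \eqref{Mz} is $G_iDG_i^{-1}$. Hence $M(z)$ is conjugate to the product of the matrices $N_iD$, which are, up to gauge, the inverses of the Lax matrices of \cite{Sol}.

The \textit{spectral curve} is the zero set of
\begin{equation}\label{F}
F(z,k)=\det\bigl(kM(z)-\Id\bigr)=z^nk^3-z^{q+\e}J(z)\,k^2+I(z)\,k-1,
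\end{equation}
where $I,J\in S_q$. The coefficients of $I$ and $J$ are the \textit{monodromy invariants}. Since $M(1)=\Id$, the curve has a triple point at $(1,1)$. The pairs $(I,J)$ with this property form an affine space $\Ba$ of dimension $2q-3$.

Let $\Gamma$ be the smooth projective model of a generic curve of this family. Its points over $z=0$ and $z=\infty$ will be called \textit{marked}. We write
\begin{equation}\label{divs}
\operatorname{div}z=O_1+O-W_1-W,\qquad \operatorname{div}k=\tfrac n2\,(W-O).
\end{equation}
Here $O_1,W_1$ are points, and $O=2O_2$, $W=2W_2$ for odd $n$, while $O=O_2+O_3$, $W=W_2+W_3$ for even $n$. Let $\widetilde\Ba$ be the variety of curves with labeled marked points. It is birational to $\Ba$ for odd $n$, and to a finite cover of $\Ba$ for even $n$.

\begin{prop}[{\cite[Theorems A, B, C]{Sol}}]\label{Sol}
The curve $\Gamma$ is connected, of genus
$$
g=2q-5+2\e,
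$$
that is, $n-4$ for odd $n$ and $n-5$ for even $n$. The space $\cC_n$ is birational to the family $\cX\to\widetilde\Ba$ whose fibers are the varieties of divisor classes of a fixed degree on $\Gamma$. The map $T^2$ acts on the fibers as the translation by the class of $W-2O_1$.
\end{prop}

The last statement refers to a particular labeling of the vertices of the image polygon. Another labeling changes $T$ by a cyclic shift, which commutes with $T$ and has finite order. This choice plays no role in our results.

\subsection{Invariant 2-forms}

We call a rational differential form on $\cC_n$ \textit{basic} if it is pulled back from $\widetilde\Ba$. Basic forms are invariant under $T^2$ for a trivial reason.

\begin{thm}\label{MainOne}
Let $n\geq7$. Every closed rational $2$-form on $\cC_n$ that is preserved by an iterate of the pentagram map is basic.
\end{thm}

\noindent
The proof is given in Section \ref{ProofOne}. A basic form is degenerate, so one has the following consequence.

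\begin{cor}\label{NoSymp}
For $n\geq7$, no iterate of $T$ preserves a rational symplectic form on $\cC_n$. In particular, if $3\nmid n$, then no iterate preserves the cluster form \eqref{cluform}.
\end{cor}

\subsection{Poisson brackets}

We say that $T$ is \textit{Liouville integrable} for a rational Poisson bracket of rank $2s$ on $\cC_n$ if an iterate of $T$ preserves the bracket, together with $2n-8-s$ algebraically independent commuting rational functions.

Consider the following 2-form on the space $(\pP^2)^n$ of all $n$-gons:
\begin{equation}\label{Omega}
\Omega=d\left(\sum_{i=1}^n\frac{|V_{i-1},dV_i,V_{i+1}|}{|V_{i-1},V_i,V_{i+1}|}\right).
\end{equation}
A change of the lifts adds a closed 1-form to the sum. Thus $\Omega$ is well defined, and it is $\PGL_3$-invariant.

\begin{thm}\label{MainTwo}
Let $n\geq7$.

(i) If $n$ is odd, then $T$ is not Liouville integrable for any rational Poisson bracket on $\cC_n$.

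(ii) If $n$ is even, then $\Omega$ is a $T$-invariant symplectic form on a dense open subset of $(\pP^2)^n$. It induces a $T$-invariant Poisson bracket of rank $2n-10$ on $\cC_n$, for which the monodromy invariants commute and $T$ is Liouville integrable.
\end{thm}

\noindent
The two parts are proved in Sections \ref{ProofOne} and \ref{Even}. The form $\Omega$ itself does not descend to $\cC_n$, since its moment map is non-zero. This moment map is, essentially, the conserved operator $\sum(\Id-\Pi_i)$ found by Glick \cite{Gli2}; see also \cite{AI}.

\begin{rem}
Part (i) does not contradict \cite{OST2}, where Liouville--Arnold integrability means quasi-periodic motion on invariant tori. Our statements concern rational structures; we make no claim about smooth forms on the set of convex polygons.
\end{rem}

\subsection{Cluster transformations}

One may hope that $T$ is compatible with some cluster structure other than that of 2-friezes. In order to treat all of them at once, we use the following definition.

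A birational self-map $\Phi$ of an algebraic torus $\bT$ is \textit{of cluster type} if there are subtori $\bK\subset\bL\subset\bT$, and a translation invariant 2-form $\omega_0$ on $\bL$ with kernel $\Lie\bK$, such that:
\begin{enumerate}
\item[(a)] $\Phi$ induces an automorphism of the variety $\bT/\bL$;
\item[(b)] $\Phi$ preserves $\omega_0$, viewed as a 2-form along the cosets of $\bL$;
\item[(c)] $\Phi$ preserves $\Lie\bK$, viewed as a space of vector fields on $\bT$.
\end{enumerate}

\begin{ex}
Every sequence of mutations and permutations that returns to the initial exchange matrix defines maps of cluster type, see \cite{GSV,FG}. For the action on cluster variables, the cosets of $\bL$ are the level sets of the frozen variables, $\omega_0$ is the form \eqref{cluform} of the mutable part, and $\bK$ is the torus of gradings in which the frozen variables have degree zero. For the action on $Y$-variables, $\bK$ is trivial and the cosets of $\bL$ are the symplectic leaves of the log-canonical bracket.
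\end{ex}

\begin{thm}\label{MainThree}
If $n\geq7$ is odd, then no iterate of $T:\cC_n\dashrightarrow\cC_n$ is birationally conjugate to a map of cluster type. If $n\geq8$ is even, the same is true, except possibly for maps with $\bK$ trivial and $\bL$ of codimension $2$.
\end{thm}

\noindent
We prove this in Section \ref{ProofThree}. The exceptional case remains open.

The last result describes what is left of the compatibility between $T$ and 2-friezes. An invariant volume form on convex polygons was constructed by Schwartz \cite{Sch2}; the point here is that the cluster structure provides one.

\begin{prop}\label{Vol}
If $3\nmid n$, then $T^*\omega_{\rm cl}^{n-4}=\pm\,\omega_{\rm cl}^{n-4}$.
\end{prop}

\noindent
The proof is in Section \ref{VolSec}.

\section{The spectral curve in terms of polynomials}\label{Poly}

In this section we encode tangent vectors to $\Ba$, and differentials on $\Gamma$, by polynomials in $z$. Besides the genus $g$, we use the numbers
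$$
r=2q-4,\qquad m=3q-6+2\e .
$$
One has $r=g-1$ for odd $n$, and $r=g+1$ for even $n$. Since $n\geq7$,
\begin{equation}\label{num}
r+2g=2m-2,\qquad g+2\leq m,\qquad r+2\leq m,\qquad q\leq m.
\end{equation}

\subsection{Generic curves}

Put $\lambda=n/3$ and $\mu=(q-\e)/3$, so that
$$
\lambda+\mu=q,\qquad \lambda-2\mu=\e,\qquad 2\lambda-\mu=q+\e.
$$
Choose locally a branch $t=\log z$, with $t=0$ at $z=1$, and set
$$
\kappa=z^\lambda k,\qquad \cI=z^{-\lambda}I,\qquad \cJ=z^{-\mu}J.
$$
In the coordinates $(t,\kappa)$,
$$
F=\kappa^3-\cJ\kappa^2+\cI\kappa-1
=(\kappa-1)^3-(\cJ-3)\,\kappa(\kappa-1)+(\cI-\cJ)\,\kappa .
$$
Therefore $(I,J)\in\Ba$ if and only if
\begin{equation}\label{jets}
\cJ=3+\sigma t^2+O(t^3),\qquad \cI-\cJ=\tau t^3+O(t^4)
\end{equation}
for some $\sigma,\tau\in\C$. The cubic part of $F$ at the triple point is then
\begin{equation}\label{cone}
(\kappa-1)^3-\sigma t^2(\kappa-1)+\tau t^3 .
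\end{equation}

A dot will denote $\partial/\partial t$ at constant $\kappa$. Define $u,v\in S_{q-1}$ by
$$
\dot\cI=z^{-\lambda}(z-1)\,u,\qquad \dot\cJ=z^{-\mu}(z-1)\,v .
$$
Let $I^+,J^+$ be the coefficients of $z^q$ in $I,J$, and let $u^+,v^+$ be those of $z^{q-1}$ in $u,v$. Then
\begin{equation}\label{ends}
u(0)=\lambda I(0),\quad v(0)=\mu J(0),\quad u^+=\mu I^+,\quad v^+=\lambda J^+,\quad u(1)=v(1)=2\sigma .
\end{equation}

\begin{lem}\label{Gen}
A generic point of $\Ba$ has the following properties.

(i) $\sigma\tau\,(27\tau^2-4\sigma^3)\neq0$.

(ii) $I(0)J^+\neq0$; for even $n$, also $J(0)^2\neq4I(0)$ and $(I^+)^2\neq4J^+$.

(iii) The polynomials $u$ and $v$ are coprime.

(iv) The only singular point of the curve $F=0$ in $(\C^*)^2$ is $(1,1)$.
\end{lem}

\begin{proof}
Since $q\geq3$, the 3-jets of $\cI$ and $\cJ$ at $t=0$ are constrained only by \eqref{jets}. This gives (i). One stays in $\Ba$ when adding an element of $(z-1)^3S_{q-3}$ to $I$ or to $J$. Adding constant multiples of $(z-1)^q$ gives (ii).

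Now add $s(z-1)^3$ to $I$ and $s'(z-1)^3$ to $J$. The polynomials $u,v$ change by
$$
s(z-1)\bigl(3z-\lambda(z-1)\bigr),\qquad s'(z-1)\bigl(3z-\mu(z-1)\bigr).
$$
The last factors have no common root, and $u(1)\neq0$. So the triples $(s,s',z)$ for which both new polynomials vanish at $z$ form a set of dimension at most one. This gives (iii).

Finally, $F(1,k)=(k-1)^3$. Hence $(1,1)$ is the only base point in $(\C^*)^2$ of the pencil $F+s(z-1)^3k$, and (iv) follows from Bertini's theorem.
\end{proof}

From now on we assume these properties. In particular, the triple point is ordinary, and $t$ is a local coordinate on each of its three branches.

\subsection{Tangent vectors and differentials}

Let $H$ be the space of holomorphic differentials on $\Gamma$. Let $\cL\supset H$ be the space of differentials with at most simple poles whose residue divisor is a complex multiple of $W-2O_1$. Thus $\dim\cL=g+1$. By \eqref{divs}, the space
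$$
\cL'=\cL\oplus\C\,\frac{dz}z\oplus\C\,\frac{dk}k
$$
consists of all differentials with at most simple poles whose residue divisor is a linear combination of $O_1,O,W_1,W$.

To a pair $(A,B)\in S_q\times S_q$ we assign
$$
\cA=z^{-\lambda}A,\quad \cB=z^{-\mu}B,\qquad
h=kA-z^{q+\e}k^2B=\kappa\,(\cA-\kappa\cB),\qquad
\eta_h=\frac{h\,dt}{\kappa F_\kappa}.
$$
Note the identity
\begin{equation}\label{wr}
\cA\dot\cJ-\cB\dot\cI=z^{-q}(z-1)(Av-Bu).
\end{equation}
A tangent vector $\alpha$ to $\Ba$ is a pair $(A,B)=(\delta I,\delta J)$ such that $\cB=O(t^2)$ and $\cA-\cB=O(t^3)$. The corresponding polynomial $h=h_\alpha$ is the variation of $F$.

\begin{lem}\label{Code}
(i) The formula $Av-Bu=(z-1)^3Q_\alpha$ defines an isomorphism $\alpha\mapsto Q_\alpha$ from the tangent space of $\Ba$ onto $S_r$.

(ii) Every $\beta\in\cL'$ is uniquely a sum of a differential $\eta_h$ and a multiple of $dz/z$. The formula
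$$
Av-Bu=z^{1-\e}(z-1)^2P_\beta
$$
defines a map $\beta\mapsto P_\beta$ that restricts to an isomorphism $\cL\to S_g$.

(iii) If $n$ is odd, the binary forms $P_\eta$, $\eta\in H$, have no common zero in $\pP^1$.
\end{lem}

\begin{proof}
Since $u,v$ are coprime and $\deg v=q-1$, the pairs with $Av=Bu$ are the pairs $(\ell u,\ell v)$, $\ell\in S_1$.

(i) For a tangent vector, the left-hand side of \eqref{wr} is $O(t^4)$, so $Q_\alpha\in S_r$. A pair $(\ell u,\ell v)$ is $O(t^2)$ only if $\ell=0$. Hence the map is injective, and both spaces have dimension $2q-3$.

(ii) The polynomial $h$ has multiplicity at least two at $(1,1)$ if and only if $\cB=O(t)$ and $\cA-\cB=O(t^2)$. Such pairs form a space of dimension $2q-1$. The map $(A,B)\mapsto(Av-Bu)/(z-1)^2$ sends this space to $S_{2q-3}$, with kernel spanned by $(z-1)(u,v)$. It is therefore onto. Let $\cN$ be the preimage of $z^{1-\e}S_g$, so that $\dim\cN=g+2$. For the generator of the kernel one has $h=\dot F$ and $\eta_h=-d\kappa/\kappa$.

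Let us check that $\eta_h\in\cL'$ for the pairs in $\cN$. The function $F_\kappa$ has a double zero on each branch of the triple point, so $\eta_h$ is regular there. The Newton polygon of $F$ is the parallelogram with vertices $(0,0),(0,1),(n,3),(n,2)$, and its sides correspond, in this order, to $O_1,O,W_1,W$. By Lemma \ref{Gen} (ii), the curve meets the boundary of the associated toric surface transversally. In this situation $\eta_h$ has at most simple poles at the marked points, and it is regular at the points corresponding to a side on which $h$ has no monomials \cite{Kho}. This proves the claim for odd $n$.

If $n$ is even, then $Av-Bu$ vanishes at $0$. Subtracting a multiple of $(z-1)(u,v)$, we can remove the constant terms of both $A$ and $B$. The differential then becomes regular at $O_2,O_3$. Since $d\kappa/\kappa$ has equal residues at these two points, so does $\eta_h$. The same argument with the top coefficients applies to $W_2,W_3$.

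Next, suppose that $\eta_h=c\,dz/z$. Then $h-c\,kF_k$ is a constant multiple of $F$. Comparing the coefficients of $k^0$ and $k^3$, we get $c=0$ and $h=0$. Thus $\cL'\cong\cN\oplus\C\,dz/z$, by dimension count. The map $\beta\mapsto P_\beta$ sends $\cL'$ onto $S_g$, and its kernel is spanned by $dz/z$ and $dk/k$.

(iii) Take $(A,B)=(z-1)(zA_1,B_1)$, where $A_1,B_1\in S_{q-2}$ and $A_1(1)=B_1(1)$. This pair lies in $\cN$, and $h$ is supported in the interior of the Newton polygon, so $\eta_h\in H$. The corresponding polynomial is $(zvA_1-uB_1)/(z-1)$. In this way we obtain all elements of
$$
zv\,S_{q-3}\qquad\text{and}\qquad \frac{u-zv}{z-1}\,S_{q-2}.
$$
They have no common finite zero, since $u$ and $zv$ are coprime. The polynomial $z^{q-2}v$ has degree exactly $g$, so there is no common zero at infinity either.
\end{proof}

We identify $\cL$ with $S_g$. Then $H$ becomes a hyperplane in $S_g$.

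\subsection{Two binary forms}

Since $\dot F=\kappa(\dot\cI-\kappa\dot\cJ)$, the function $\dot F$ vanishes on the rational curve
\begin{equation}\label{polar}
\kappa=\dot\cI/\dot\cJ .
\end{equation}
Define $X,Y,Z,R$ by
\begin{align*}
(z-1)^2X&=3u^2+z^\e v\,(Iv-2Ju), & (z-1)Z&=X-Y,\\
z^{1-\e}(z-1)^2Y&=3z^{q+\e}v^2+u\,(Ju-2Iv), & (z-1)R&=uX-zvY .
\end{align*}
A substitution shows that on the curve \eqref{polar} one has
\begin{equation}\label{onpolar}
\begin{aligned}
\dot\cJ^2F_\kappa&=z^{-2\lambda}(z-1)^4X,\\
\dot\cJ^2(\kappa F_\kappa-3F)&=z^{-2\lambda-\mu+1-\e}(z-1)^4Y,\\
3\dot\cJ^3F&=z^{-n}(z-1)^6R .
\end{aligned}
\end{equation}

\begin{lem}\label{XZ}
(i) $X\in S_{m+1}$, $Z\in S_m$, and $Z(1)\neq0$.

(ii) The binary forms $X$ and $Z$ have no common zero in $\pP^1$.

(iii) $R$ is a polynomial of degree exactly $m+q$, prime to $z(z-1)vX$.
\end{lem}

\begin{proof}
We consider the values of $z$ in turn.

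\textit{The point $z=1$.} On the curve \eqref{polar}, $\kappa-1=\frac{3\tau}{2\sigma}t+O(t^2)$. By \eqref{cone},
$$
F_\kappa=\rho\,t^2+O(t^3),\qquad F=\frac{\tau}{2\sigma}\,\rho\,t^3+O(t^4),\qquad
\rho=\frac{27\tau^2-4\sigma^3}{4\sigma^2}\neq0 .
$$
The function $\dot\cJ$ has a simple zero. By \eqref{onpolar}, the functions $X,Y,R$ are regular and non-zero at $z=1$. Furthermore,
$$
\frac YX=z^{\mu+\e-1}\Bigl(\kappa-\frac{3F}{F_\kappa}\Bigr)=z^{\mu+\e-1}\bigl(1+O(t^2)\bigr).
$$
Hence $Z$ is regular, and $Z(1)=-(\mu+\e-1)X(1)$. The number $\mu+\e-1$ equals $(q-1)/3$ for odd $n$, and $(q-3)/3$ for even $n$. It is non-zero because $n\geq7$.

\textit{The points $z=0$ and $z=\infty$.} For odd $n$, it is clear that $X,Y\in S_{m+1}$. One has $X(0)=3u(0)^2$, and the coefficient of $z^{m+1}$ in $Y$ is $3(v^+)^2$.

For even $n$ we have $\lambda=2\mu$. By \eqref{ends}, the coefficient of $z^{2q-1}$ in $Iv-2Ju$ vanishes, and so does the constant term of $Ju-2Iv$. Thus again $X,Y\in S_{m+1}$. The value $X(0)$ and the coefficient of $z^{m+1}$ in $Y$ are, respectively,
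$$
3\mu^2I(0)\bigl(4I(0)-J(0)^2\bigr),\qquad 3\mu^2J^+\bigl(4J^+-(I^+)^2\bigr).
$$

In both cases $X(0)\neq0$ and $\deg Y=m+1$. It follows that $R(0)\neq0$ and $\deg R=m+q$. Since $Y=X-(z-1)Z$, the forms $X$ and $Z$ do not both vanish at infinity.

\textit{The other points.} At a root of $v$ one has $(z-1)^2X=3u^2\neq0$ and $(z-1)R=uX\neq0$. If $v(z)\neq0$ and $X(z)=Y(z)=0$, then $F=F_\kappa=\dot F=0$ at the point \eqref{polar}. This point lies in $(\C^*)^2$, because $F=-1$ for $\kappa=0$, and this contradicts Lemma \ref{Gen} (iv). Hence $X$ has no common root with $Y$, and therefore none with $Z$ or with $R$.
\end{proof}

Let $\fa$ be the homogeneous ideal generated by the forms $Z$ and $X$. Its part of degree $d$ is
$$
\fa_d=Z\,S_{d-m}+X\,S_{d-m-1}.
$$
By Lemma \ref{XZ} (ii), this sum is direct for $d\leq2m$. Define a linear functional on $S_{2m-1}$ by
\begin{equation}\label{Lam}
\Lambda(P)=\sum_{R(z_0)=0}\Res_{z_0}\frac{P\,z\,v\;dz}{X\,R}.
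\end{equation}

\begin{lem}\label{Mac}
Let $P\in S_d$, $0\leq d\leq2m-1$. Then $\Lambda(P\,S_{2m-1-d})=0$ if and only if $P\in\fa_d$.
\end{lem}

\begin{proof}
If $E\in S_{m+q-2}$, the residues of $E\,dz/R$ at the roots of $R$ add up to zero. This shows that $\Lambda(XS_{m-2})=0$. The identity
$$
R=zvZ+\frac{u-zv}{z-1}\,X
$$
gives, in the same way, $\Lambda(ZS_{m-1})=0$. So $\Lambda$ vanishes on $\fa_{2m-1}$.

The functional $\Lambda$ is non-zero, because $zv/X$ is invertible modulo $R$, and $S_{2m-1}$ surjects onto $\C[z]/(R)$. By Macaulay's theorem \cite[Section 6.2]{Voi}, the quotient of the ring of binary forms by two coprime forms of degrees $m$ and $m+1$ is one-dimensional in degree $2m-1$, and multiplication into this degree is a perfect pairing. The lemma follows.
\end{proof}

\section{Variation of periods}

\subsection{The residue formula}

Choose a 1-chain $\gamma$ on $\Gamma$ with boundary $W-2O_1$, and consider the space of relative cycles
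$$
\cH=H_1(\Gamma,\C)\oplus\C\gamma .
$$
Over a small ball in $\widetilde\Ba$, the spaces $\cH$ are identified with one another by continuity.

A differential $\beta\in\cL$ has a cohomology class on the complement of the marked points. Its Poincar\'e dual is a relative cycle $\beta^\vee\in\cH$, characterized by the equality
$$
\int_{\beta^\vee}\xi=\int_\Gamma\xi\wedge\beta
$$
for all smooth closed 1-forms $\xi$ on $\Gamma$. The right-hand side vanishes for $\xi\in H$. The map $\beta\mapsto\beta^\vee$ is injective. By dimension count, it identifies $\cL$ with the kernel of the period map $\cH\to H^*$.

Let $\alpha$ be a tangent vector to the base, $\eta\in H$, and $\beta\in\cL$. Extend $\eta$ to a holomorphic family of holomorphic differentials on the nearby curves, and put
$$
c(\alpha,\eta,\beta)=\partial_\alpha\int_{\beta^\vee}\eta ,
$$
where the cycle $\beta^\vee$ is kept constant.

\begin{prop}\label{Cubic}
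There is a non-zero constant $C$ such that
$$
c(\alpha,\eta,\beta)=C\,\Lambda\bigl((z-1)\,Q_\alpha P_\eta P_\beta\bigr).
$$
In particular, $c$ does not depend on the extension of $\eta$.
\end{prop}

\begin{proof}
The first step is Rauch's variational formula for the function $f=\kappa^3=z^nk^3$. By \eqref{divs}, the zeros and poles of $f$ are exactly the marked points, and their orders do not depend on the curve. The zeros $p$ of $df/f$ are the points with $z\neq0,1,\infty$ where $\dot F=0$. Indeed, the line $\kappa=1$ is not tangent to a branch of the triple point, since $\tau\neq0$. At each $p$ one has $F_\kappa\neq0$, so $t$ is a local coordinate.

Let $\eta'$ be the derivative of $\eta$ in the direction $\alpha$ at constant $f$. This is a meromorphic differential with poles only at the points $p$. Its integrals over the elements of $\cH$ are the derivatives of those of $\eta$. Near $p$, the derivative at constant $t$ is holomorphic, and $\eta'$ differs from it by $d\psi_p$, where
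$$
\psi_p=-\delta\kappa\cdot\frac{\eta}{d\kappa}=-\frac{h_\alpha}{\dot F}\,\frac{\eta}{dt}.
$$
Here $\delta\kappa=-h_\alpha/F_\kappa$ is the variation of $\kappa$ at constant $t$.

Choose cut-off functions $\chi_p$ equal to $1$ near $p$. The form $\xi=\eta'-\sum d(\chi_p\psi_p)$ is smooth and closed, and it has the same periods as $\eta'$. By Stokes' theorem,
$$
c(\alpha,\eta,\beta)=\int_\Gamma\xi\wedge\beta=\pm2\pi i\sum_p\Res_p\,\psi_p\beta .
$$
All of this makes sense for $\beta\in\cL'$, with $\beta^\vee$ a cycle relative to the marked points. For $\beta=dz/z$ the result is zero: the class of $dz/z$ is constant in the family, and the period of $\eta$ over its dual vanishes identically.

By Lemma \ref{Code} (ii), we may therefore replace $\beta$ by a differential $\eta_{h_2}$. Also $\eta=\eta_{h_1}$ for some $h_1$. To see this, take the trace with respect to the projection to the $z$-line. The trace of $\eta$ is zero since $\eta$ is holomorphic. The trace of any $\eta_h$ is zero since $h/k$ has degree at most one in $k$. So the coefficient of $dz/z$ in $\eta$ vanishes.

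We have shown that, up to the factor $\pm2\pi i$,
$$
c=\sum_p\Res_p\frac{h_\alpha h_1h_2\,dt}{(\kappa F_\kappa)^2\,\dot F}.
$$
Each term is the Grothendieck residue at $p$ of
$$
\frac{h_\alpha h_1h_2}{\kappa^2F_\kappa}\cdot\frac{dt\wedge d\kappa}{F\cdot\dot F}.
$$
Up to sign, it can equally be computed on the curve $\dot F=0$, see \cite[Chapter 5]{GH}. Near $p$ this is the curve \eqref{polar}, because $u$ and $v$ have no common root. On this curve,
$$
\partial_\kappa\dot F=-\kappa\dot\cJ,\qquad h=\kappa\,(\cA\dot\cJ-\cB\dot\cI)/\dot\cJ .
$$
Using \eqref{wr} and Lemma \ref{Code}, we see that we have to add up the residues of
$$
\frac{z^{-3q+2-2\e}(z-1)^{10}\,Q_\alpha P_\eta P_\beta}{\dot\cJ^4\,F_\kappa\,F}\,dt
=\frac{3\,(z-1)\,Q_\alpha P_\eta P_\beta\;z\,v\;dz}{X\,R};
$$
the equality follows from \eqref{onpolar}. By Lemma \ref{XZ} (iii), the points $p$ correspond exactly to the roots of $R$. It remains to compare with \eqref{Lam}.
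\end{proof}

\begin{cor}\label{Nondeg}
(i) If $\eta\in H$ and $c(\alpha,\eta,\beta)=0$ for all $\alpha$ and all $\beta\in H$, then $\eta=0$.

(ii) If $c(\alpha,\eta,\beta)=0$ for all $\eta\in H$ and all $\beta\in\cL$, then $\alpha=0$.
\end{cor}

\begin{proof}
First, there is a non-zero $\ell\in S_1$ such that $S_1H\supset\ell S_g$. This is clear if $S_1H=S_{g+1}$. Otherwise, take a non-zero functional $\theta$ on $S_{g+1}$ that vanishes on $S_1H$. The functionals $P\mapsto\theta(P)$ and $P\mapsto\theta(zP)$ on $S_g$ both vanish on the hyperplane $H$, so they are linearly dependent. Thus $\ker\theta=\ell S_g$ for some $\ell$. Then $H=\ell S_{g-1}$, and $S_1H=\ell S_g$.

By Proposition \ref{Cubic} and Lemma \ref{Mac}, we now get $\ell(z-1)P_\eta\in\fa_{g+2}$ in case (i), and $\ell(z-1)Q_\alpha\in\fa_{r+2}$ in case (ii). By \eqref{num}, these degrees are at most $m$. In such degrees $\fa$ contains only constant multiples of $Z$, and $Z(1)\neq0$.
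\end{proof}

\subsection{The symmetrizer lemma}

\begin{lem}\label{Kos}
Let $E:S_d\times S_d\to S_{d-2}$ be a skew-symmetric bilinear map such that
\begin{equation}\label{cyc}
P_1E(P_2,P_3)+P_2E(P_3,P_1)+P_3E(P_1,P_2)=0 .
\end{equation}
Then $E=0$.
\end{lem}

\begin{proof}
Put $e_j=E(1,z^j)$. By \eqref{cyc}, $E(z^i,z^j)=z^ie_j-z^je_i$. Suppose that $e_d\neq0$, and take $i=d-1-\deg e_d$. Then $E(z^i,z^d)$ contains the monomial $z^{d-1}$, which is impossible. So $e_d=0$. Now $z^de_i\in S_{d-2}$ for all $i$, and hence $e_i=0$.
\end{proof}

\begin{prop}\label{Sym}
Let $d=g$ or $d=r$. Suppose that a linear map $\varphi:S_d\to S_g$ satisfies
$$
(z-1)\bigl(P\varphi(Q)-Q\varphi(P)\bigr)\in\fa_{d+g+1}\qquad\text{for all }P,Q\in S_d .
$$
Then $\varphi$ is multiplication by an element of $S_{g-d}$.
\end{prop}

\begin{proof}
For both values of $d$ one has $2d+g+1\leq2m$. So there is a unique expression
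$$
(z-1)\bigl(P\varphi(Q)-Q\varphi(P)\bigr)=Z\,E_1(P,Q)+X\,E_2(P,Q)
$$
with $E_1(P,Q)\in S_{d+g+1-m}$ and $E_2(P,Q)\in S_{d+g-m}$. The maps $E_1,E_2$ are bilinear and skew-symmetric.

The left-hand side satisfies \eqref{cyc}. This is a relation in degree $2d+g+1$, where the sum defining $\fa$ is still direct. Hence $E_1$ and $E_2$ satisfy \eqref{cyc} separately.

By \eqref{num}, $d+g-m\leq d-2$, so Lemma \ref{Kos} gives $E_2=0$. Since $Z(1)\neq0$, the values of $E_1$ are then divisible by $z-1$, and the same lemma applies to $E_1/(z-1)$. Thus $P\varphi(Q)=Q\varphi(P)$, and $\varphi$ is multiplication by $\varphi(1)$.
\end{proof}

\section{Invariant structures}

\subsection{Density of the translation}

Let $\Phi$ be an iterate of $T^2$. It acts on the fibers of $\cX$ as a translation.

\begin{prop}\label{Dense}
The multiples of $W-2O_1$ are Zariski dense in the Jacobian of $\Gamma$ over the generic point of $\widetilde\Ba$.
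\end{prop}

\begin{proof}
Suppose the contrary. After shrinking the base, a positive multiple $N(W-2O_1)$ lies in a family of abelian subvarieties $\mathsf A$ of dimension $a<g$.

We work over a small ball. There is an integral cycle $\gamma_0$ such that the period map sends $\gamma_1=N\gamma-\gamma_0$ into $\Lie\mathsf A\subset H^*$ at every point of the ball. Thus the constant subspace
$$
\cG=H_1(\mathsf A,\C)\oplus\C\gamma_1\subset\cH,
$$
of dimension $2a+1$, is sent into $\Lie\mathsf A$. Let $L_1\subset H$ be the annihilator of $\Lie\mathsf A$, and let $L_2=\{\beta\in\cL\mid\beta^\vee\in\cG\}$. Then
$$
\dim L_1=g-a>0,\qquad \dim L_2\geq a+1 .
$$

If $\eta\in L_1\cap L_2$, then $\eta^\vee$ has no boundary and lies in $H_1(\mathsf A,\C)$. The periods of $\eta$ on this space vanish, and hence so do those of $\bar\eta$. Thus $\int\bar\eta\wedge\eta=0$, and $\eta=0$. It follows that $S_g=\cL=L_1\oplus L_2$.

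An element of $L_1$ extends to a family of differentials with zero periods on $\cG$. Therefore $c(\alpha,L_1,L_2)=0$ for all $\alpha$. By Proposition \ref{Cubic} and Lemma \ref{Mac},
$$
(z-1)L_1L_2\subset\fa_{2g+1}.
$$
So the projector of $S_g$ onto $L_1$ along $L_2$ satisfies the hypothesis of Proposition \ref{Sym}. It must be a scalar, which is a contradiction.
\end{proof}

A subgroup of finite index in a dense subgroup of a connected algebraic group is dense. So we obtain the statement that will be used repeatedly.

\begin{cor}\label{Reg}
A proper closed $\Phi$-invariant subset of the generic fiber of $\cX\to\widetilde\Ba$ is empty.
\end{cor}

We apply it to polar sets. An invariant rational tensor field has no poles on the generic fiber, so it is regular on $\cX$ after the base is shrunk. In particular, invariant rational functions are pulled back from $\widetilde\Ba$.

\subsection{Proofs of Theorem \ref{MainOne} and of Theorem \ref{MainTwo} (i)}\label{ProofOne}

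Let $\omega$ be a closed rational 2-form preserved by $\Phi$. By Corollary \ref{Reg}, we may assume that it is holomorphic on $\cX$. We work over a small ball in the base.

\medskip
\textit{Step 1: the fibers are isotropic.} Choose a holomorphic frame $\eta_1,\dots,\eta_g$ of $H$. The restriction of $\omega$ to a fiber is $\sum s_{ij}\,\eta_i\wedge\eta_j$, where $s_{ij}=-s_{ji}$ are functions on the base. Since $\omega$ is closed, the class of this restriction in $\Lambda^2H^1(\Gamma,\C)$ is constant.

Differentiate this class in a direction $\alpha$, and contract with $\beta\in H$ by means of the intersection form. As $H$ is isotropic, the result is
$$
\sum_{i,j}s_{ij}\,c(\alpha,\eta_i,\beta)\,\eta_j=0 .
$$
By Corollary \ref{Nondeg} (i), $\sum_is_{ij}\eta_i=0$ for each $j$. Thus $\omega$ vanishes on the fibers.

\medskip
\textit{Step 2: the symmetry.} Contract $\omega$ with a lift of $\alpha$ and restrict to the fiber. By Step 1, the result does not depend on the lift. It is a holomorphic 1-form on the fiber, that is, an element $\varphi(\alpha)\in H$.

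Integrate $\omega$ along a family of paths in the fibers. Up to sign, we obtain the 1-form on the base whose value on $\alpha$ is the integral of $\varphi(\alpha)$ along the path. By Stokes' theorem, the differential of this 1-form is the difference of the pull-backs of $\omega$ by the two endpoints. This difference vanishes for closed paths. It also vanishes for paths from a local section $x$ of $\cX$ to $\Phi\circ x$, because $\Phi^*\omega=\omega$.

A path of the second kind represents a non-zero multiple of $\gamma$, modulo closed cycles. Hence the 1-form $\alpha\mapsto\int_\zeta\varphi(\alpha)$ is closed for every constant $\zeta\in\cH$. Taking $\zeta=\beta^\vee$ at a given point, we get
\begin{equation}\label{DMc}
c(\alpha,\varphi(\alpha'),\beta)=c(\alpha',\varphi(\alpha),\beta)\qquad\text{for all }\beta\in\cL .
\end{equation}
For $\beta\in H$ this is the Donagi--Markman condition. The invariance of $\omega$ extends it to $\cL$.

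\medskip
\textit{Step 3: $\varphi=0$.} Using Lemma \ref{Code}, consider $\varphi$ as a map $S_r\to S_g$ with image in $H$. By \eqref{DMc}, Proposition \ref{Cubic} and Lemma \ref{Mac}, it satisfies the hypothesis of Proposition \ref{Sym}. So $\varphi$ is multiplication by some $\ell\in S_{g-r}$.

If $n$ is even, then $g-r=-1$ and $\ell=0$. If $n$ is odd, then $g-r=1$. In this case $\ell\neq0$ would give $H=\ell S_{g-1}$, contrary to Lemma \ref{Code} (iii).

\medskip
We have shown that the vectors tangent to the fibers lie in the kernel of $\omega$. Since $\omega$ is closed and the fibers are connected, $\omega$ is basic. This completes the proof of Theorem \ref{MainOne}.

\medskip
Now let $n$ be odd, so that $\dim\cC_n=2g$ and $\dim\Ba=g$. Suppose that $T$ is Liouville integrable for a bracket of rank $2s$. By Corollary \ref{Reg}, there are at most $g$ independent invariant functions. Hence $2g-s\leq g$, and the bracket is non-degenerate. Its inverse is an invariant rational symplectic form, contrary to Corollary \ref{NoSymp}. This proves Theorem \ref{MainTwo} (i).

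\subsection{Proof of Theorem \ref{MainThree}}\label{ProofThree}

Iterates of a map of cluster type are of cluster type. So we may assume that $\cX$ is birationally identified with a torus $\bT$ in such a way that an iterate $\Phi$ of $T^2$ satisfies (a), (b), (c).

\medskip
\textit{The generic fibers lie in cosets of $\bL$.} By (a), $\Phi$ takes characters of $\bT/\bL$ to constant multiples of characters. The group of characters is finitely generated, so their zeros and poles form a proper closed invariant subset of the generic fiber. By Corollary \ref{Reg} it is empty. Thus the characters are constant on the fibers.

\medskip
\textit{The torus $\bK$ is trivial.} By (c) and Corollary \ref{Reg}, the vector fields from $\Lie\bK$ are regular on $\cX$ after the base is shrunk. The fibers are compact and connected, so these fields project to the base.

The projection is injective. Indeed, if a non-zero field annihilates all rational functions on $\widetilde\Ba$, then the Zariski closure of its flow is a non-trivial subtorus that fixes these functions. Its orbits would give rational curves in an abelian variety.

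Since $\Phi$ acts trivially on the base, it now follows that $\Phi$ fixes every field in $\Lie\bK$. Let $\alpha$ be the projection of such a field. The local flow identifies nearby fibers and commutes with $\Phi$. It transports any $\eta\in H$ to a family of differentials, along an integral curve of $\alpha$, with constant periods on $\cH$. Hence $c(\alpha,H,\cL)=0$, and $\alpha=0$ by Corollary \ref{Nondeg} (ii). So $\Lie\bK=0$, and $\omega_0$ is symplectic on the cosets of $\bL$.

\medskip
\textit{The fibers are isotropic.} By (b) and Corollary \ref{Reg}, the restriction of $\omega_0$ to a generic fiber is holomorphic. It is also a linear combination of forms $d\log f_1\wedge d\log f_2$, with $f_1,f_2$ invertible on a Zariski open subset $U$ of the fiber.

Consider its class in the mixed Hodge structure $H^2(U,\C)$. The first property puts the class in the part of weight $2$, and the second one puts it in $F^2\cap\overline{F^2}$. These subspaces meet only in zero. Since logarithmic forms inject into cohomology \cite{Del}, the restriction vanishes.

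\medskip
It follows that $\dim\bL$ is even and at least $2g$. On the other hand, $\bL\neq\bT$ by Corollary \ref{NoSymp}. For odd $n$ one has $\dim\bT=2g$, a contradiction. For even $n$ one has $\dim\bT=2g+2$, and $\bL$ has codimension $2$. This completes the proof.

\section{Even-gons and the Heisenberg chain}\label{Even}

In this section we prove Theorem \ref{MainTwo} (ii).

\subsection{Invariance of $\Omega$}

Let $\cO$ be the variety of pairs $(p,\ell)$ consisting of a point and a line that does not contain it. Equivalently, $\cO$ is the adjoint orbit of rank one projectors in $\C^3$. Its Kirillov symplectic form is
$$
\varpi(p,\ell)=d\left(\frac{\langle L,dP\rangle}{\langle L,P\rangle}\right),
$$
where the vector $P$ and the covector $L$ lift $p$ and $\ell$. For a triangle with vertices $p_j$ and opposite sides $\ell_j$, the three 1-forms add up to $d\log|P_1,P_2,P_3|$. Therefore
\begin{equation}\label{tri}
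\varpi(p_1,\ell_1)+\varpi(p_2,\ell_2)+\varpi(p_3,\ell_3)=0 .
\end{equation}

Given a polygon, denote its sides by $e_i=(v_iv_{i+1})$ and its short diagonals by $\ell_i=(v_{i-1}v_{i+1})$, and put $p_i=e_{i-1}\cap e_{i+1}$. By definition, $\Omega=\sum\varpi(v_i,\ell_i)$. Apply \eqref{tri} to the triangles $v_{i-1}v_iv_{i+1}$ and $v_iv_{i+1}p_i$:
\begin{align*}
\varpi(v_i,\ell_i)&=-\varpi(v_{i-1},e_i)-\varpi(v_{i+1},e_{i-1}),\\
\varpi(p_i,e_i)&=-\varpi(v_i,e_{i+1})-\varpi(v_{i+1},e_{i-1}).
\end{align*}
Summing over $i$, we get a second formula, $\Omega=\sum\varpi(p_i,e_i)$.

The sides of the pentagram image are the lines $\ell_i$, and $\ell_{i-1}\cap\ell_{i+1}=v_i$. So the second formula for the image is the first formula for the original polygon. Thus $T^*\Omega=\Omega$. This part of the argument holds for all $n$.

\subsection{Non-degeneracy}

In the triangle $v_jv_{j+1}w_j$, the sides opposite to the three vertices are $\ell_j,\ell_{j+1},e_j$. Let $\Pi'_j$ be the projector corresponding to $(w_j,e_j)$. The projectors $\Pi_j,\Pi_{j+1},\Pi'_j$ annihilate each other and add up to $\Id$. For $n=2q$, formulas \eqref{tri} and \eqref{Mz} give
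\begin{equation}\label{heis}
\Omega=-\sum_{j\ {\rm odd}}\varpi(w_j,e_j),\qquad
M(z)=\prod_{j\ {\rm odd}}\bigl(z\,\Id+(1-z)\Pi'_j\bigr).
\end{equation}

\begin{lem}\label{Fin}
The map $(\pP^2)^n\dashrightarrow\cO^q$ that takes a polygon to $(w_j,e_j)_{j\ {\rm odd}}$ is generically finite.
\end{lem}

\begin{proof}
For odd $j$, the projection from $w_j$ of the line $e_j$ to the line $e_{j+2}$ takes $v_j$ to $v_{j+2}$. So $v_1$ is a fixed point of the composition of these projections, and it determines all odd vertices. Let us check that the composition is not the identity.

Write $V_i=a_iV_{i-1}-b_iV_{i-2}+c_iV_{i-3}$ for periodic lifts of the vertices. The vector $V_{j+2}+b_{j+2}V_j$ lifts $w_j$. The linear projection along this vector acts as follows:
$$
V_j\mapsto-\frac{V_{j+2}}{b_{j+2}},\qquad V_{j+1}\mapsto-\frac{V_{j+3}}{b_{j+3}}\pmod{V_{j+2}}.
$$
Hence the ratio of the eigenvalues of the composition is $\prod b_{2i+1}/\prod b_{2i}$, where
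$$
b_i=\frac{|V_{i-3},V_{i-1},V_i|}{|V_{i-3},V_{i-2},V_{i-1}|}.
$$
This ratio is not constant, since the determinants involved are distinct irreducible polynomials. Generically, there are thus at most two choices for the odd vertices. Reversing the orientation of the polygon, we get the same for the even ones.
\end{proof}

Both varieties in the lemma have dimension $4q$. By \eqref{heis}, the form $\Omega$ is non-degenerate on a dense open set.

\subsection{Reduction}

The action of $\PGL_3$ on $(\pP^2)^n$ is Hamiltonian. Up to sign, its moment map is the traceless part of $\sum\Pi_i$. The action is generically free, so the moment map is generically a submersion. Hence the induced bracket on $\cC_n$ has corank $2$; its Casimirs are the two coefficients of the characteristic polynomial of the moment map. The bracket is $T$-invariant because $\Omega$ is.

Up to a scalar factor, the product in \eqref{heis} is $\prod(\Id+\Pi'_j/x)$, where $x=z/(1-z)$. This is the monodromy matrix of the classical $\mathfrak{gl}_3$ Heisenberg chain with $q$ sites. It satisfies the Sklyanin relation with the rational $r$-matrix, and consequently the coefficients of its characteristic polynomial, for all values of $x$, Poisson commute on $\cO^q$; see \cite{FT}.

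Thus the monodromy invariants commute. By Proposition \ref{Sol}, the number of independent ones is
$$
2q-3=(2n-8)-(n-5).
$$
This completes the proof of Theorem \ref{MainTwo}.

\section{The cluster volume}\label{VolSec}

In this section we prove Proposition \ref{Vol}. Put $\mathrm{vol}(V)=|V,dV,dV|$, and consider the following $\PGL_3$-invariant rational top form on $(\pP^2)^n$:
$$
\nu=\frac{\mathrm{vol}(V_1)\wedge\dots\wedge\mathrm{vol}(V_n)}{\prod_i|V_{i-1},V_i,V_{i+1}|}.
$$

\subsection{Invariance}

\begin{lem}\label{Dual}
For polygons with any number $N\geq3$ of vertices, projective duality $(v_i)\mapsto\bigl((v_iv_{i+1})\bigr)$ preserves $\nu$ up to sign.
\end{lem}

\begin{proof}
On the space of $N$ points $V_i$ and $N$ lines $L_i$, consider the top form
$$
\bigwedge_{i=1}^N\frac{\mathrm{vol}(V_i)\wedge\mathrm{vol}(L_i)}
{\langle L_i,V_i\rangle\langle L_i,V_{i+1}\rangle\langle L_i,V_{i+2}\rangle}.
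$$
Take its residue along the graph of duality, which is given by the equations $\langle L_i,V_i\rangle=\langle L_i,V_{i+1}\rangle=0$. Eliminating the lines, one gets a numerical multiple of $\nu$ for the polygon. Eliminating the points, one gets the same multiple, up to sign, of $\nu$ for the dual polygon.
\end{proof}

The pentagram map is the composition of the map $(v_i)\mapsto(\ell_i)$ with duality. The first of these maps is itself duality for the star polygon with sides $(v_iv_{i+2})$, which has one or two components. By Lemma \ref{Dual}, it preserves $\nu/\varrho$ up to sign, where
$$
\varrho=\prod_i\frac{|V_{i-2},V_i,V_{i+2}|}{|V_{i-1},V_i,V_{i+1}|}.
$$
For $L_i=V_{i-1}\times V_{i+1}$, one has
\begin{align*}
|L_{i-2},L_i,L_{i+2}|&=|V_{i-3},V_{i-1},V_{i+1}|\,|V_{i-1},V_{i+1},V_{i+3}|,\\
|L_{i-1},L_i,L_{i+1}|&=|V_{i-2},V_i,V_{i+2}|\,|V_{i-1},V_i,V_{i+1}| .
\end{align*}
So this map also preserves $\varrho$. Hence $T^*\nu=\pm\nu$. Dividing by the Haar form of $\PGL_3$, we obtain a top form $\bar\nu$ on $\cC_n$ with $T^*\bar\nu=\pm\bar\nu$.

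\subsection{Frieze coordinates}

Let $3\nmid n$. Rescaling the lifts $V_i$ rescales the determinants $\Delta_i=|V_{i-1},V_i,V_{i+1}|$, and the corresponding homomorphism of $n$-dimensional tori is an isogeny. So, up to a constant factor, $\nu$ lifts to the form $\bigwedge d^3V_i/\bigwedge d\Delta_i$ on the variety $\Delta_1=\dots=\Delta_n=1$.

Using the action of $\SL_3$, we make $V_{-2},V_{-1},V_0$ the standard basis. The vectors $V_1,\dots,V_{n-3}$ are then given by \eqref{recur}, and each of them contributes the factor $da_i\wedge db_i$. Put
$$
x_i=|V_{-2},V_{-1},V_i|,\qquad y_i=|V_{i-1},V_i,V_{-2}| .
$$
The two remaining determinant conditions are $x_{n-3}=y_{n-3}=1$.

One has $x_0=y_0=1$. Up to terms that depend only on the coefficients with smaller indices,
$$
x_i=a_ix_{i-1}-b_ix_{i-2}+\cdots,\qquad y_i=b_iy_{i-1}+\cdots .
$$
The Jacobian of the change of variables $(a_i,b_i)\mapsto(x_i,y_i)$, $1\leq i\leq n-3$, is therefore $\prod_{i\leq n-4}x_iy_i$. We conclude that
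$$
\bar\nu=\mathrm{const}\cdot\bigwedge_{i=1}^{n-4}\frac{dx_i}{x_i}\wedge\frac{dy_i}{y_i}.
$$
By \cite{MOT}, the functions $x_i,y_i$ are the entries of two adjacent diagonals of the 2-frieze. They lie on a double zig-zag and thus form a cluster. Hence $\bar\nu$ is a non-zero constant multiple of $\omega_{\rm cl}^{n-4}$, and Proposition \ref{Vol} follows.

\end{document}
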